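\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\susp}{susp}

\title[Lefschetz duality with independent perversities]{Lefschetz duality for intersection homology with independent perversities and branched boundary}
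\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lefschetz duality for the intersection homology of a stratified space $X$ relative to the closure $A$ of its strata of codimension one. The set $A$ needs no collar, any number of sheets of $X$ may meet along it, and the perversities on $X$ and on $A$ are arbitrary and independent. For Goresky--MacPherson perversities, and when $A$ is a pseudomanifold, the groups are topological invariants of $(X;A)$. This extends a theorem of G. Valette and answers a question raised by him. We also determine all the pairs of perversities for which his definition of allowable chains gives a duality.
\end{abstract}

\maketitle

\section{Introduction}

Intersection homology restores Poincar\'e duality on pseudomanifolds \cite{gm1,gm2}. For pseudomanifolds with a collared boundary there is also a Lefschetz duality. It is known for general perversities over a field \cite{fm,f2}, over a principal ideal domain under the torsion condition of Goresky and Siegel \cite{gs,f2}, and over any ring if blown-up cohomology is used \cite{s}. The collar is what makes the intersection homology of the boundary map to that of the space. One may instead treat the boundary as a union of singular strata, as G. Friedman does in \cite{f1}. No collar is then needed, but the chains of the boundary are discarded.

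G. Valette \cite[Theorem 7.1]{v1} found a duality which keeps these chains and needs no collar. He considers an oriented subanalytic set $X$ which is a manifold with boundary near the generic points of $\pa X$. The coefficients are real, and a Goresky--MacPherson perversity $p$ on $X$ dictates the perversity $\check p_k=p_{k+1}-p_3$ on $\pa X$. In \cite[\S 7.1 (3)]{v1} he suggests that a suitably adapted duality should hold when the codimension one part is not a boundary, and that the groups should be invariants of the pair. He also asks for a comparison with Friedman's theory. The journal version \cite{v2}, as described in \cite{cst,s}, deals with PL spaces, field coefficients and stratum-dependent perversities bounded by the top one, and includes invariance under refinement. Our precise references are all to \cite{v1}.

In this paper $X$ is any locally conical stratified space of dimension $l$, and $A$ is the closure of its strata of codimension one. We take an \emph{arbitrary} perversity $p$ on $X$ and an \emph{arbitrary} perversity $b$ on $A$, and define by means of chains an exact sequence
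$$\dots\to I^bH_j(A)\to I^{p,b}H_j(X)\to I^{p,b}H_j(X;A)\to I^bH_{j-1}(A)\to\cdots.$$
Our main result (Theorem \ref{thm_main}) says that its dual is the Borel--Moore sequence for the complementary perversities $q$ and $c$. In particular
$$I^{q,c}H^{BM}_{l-j}(X)\simeq \Hom\big(I^{p,b}H_j(X;A);I\big).$$
Here $I$ is any injective module, for instance a field or $\Q/\Z$, so that integral homology is covered without any torsion hypothesis. When several sheets meet along $A$, the coefficients include a boundary condition, which duality replaces by its annihilator. This is the adaptation asked for in \cite{v1}. The invariance is Theorem \ref{thm_inv}, and the comparison with Friedman's groups is Theorem \ref{thm_collar} together with remark (2) of section \ref{sect_rem}.

To reach all the pairs $(p;b)$ one has to change the notion of allowable chain. We prove that, for Goresky--MacPherson perversities, the definition of \cite{v1} gives a duality if and only if $p_{k+1}-1\le b_k\le p_{k+1}$ for all $k$. The other obvious definition also fails in general, and we find its exact range as well (Theorem \ref{thm_range}). Our rule lets a simplex of $A$ obey $p$ along the deepest strata that it meets and $b$ along the others. It coincides with Valette's whenever the above inequalities hold. This includes $b=\check p$, and also $b=p$, which is the choice that gives back the classical exact sequence in the collared case.

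We use the filtered simplices of Chataur, Saralegi-Aranguren and Tanr\'e \cite{cst} and Bredon's flabby cosheaves \cite{b}. The uniqueness argument is that of \cite{gm2,bbd}, carried out for a morphism of complexes instead of a single complex. The boundary conditions are a codimension one analogue of the mezzoperversities of \cite{ablmp}, which go back to Cheeger. Dualizing into an injective module is Pontryagin's classical device; see \cite{f3,s} for other treatments of torsion.

\subsection*{Content of the paper}
Sections 2 and 3 contain the definitions. In sections 4 and 5 we establish the local properties of our chains, and in section 6 we show that these properties determine the groups. The duality and its complements are proved in section 7. Two lemmas on sheaves are postponed to an appendix.

\subsection*{Some notations and conventions}
Modules are over a commutative ring $\Lambda$. We fix an injective module $I$ and set $G^*:=\Hom(G;I)$. The orientation sheaf of a manifold $S$ is $o_S$, and $\dim\emptyset=-\infty$. Derived categories are unbounded \cite{sp}, and $D^{\le n}$, $D^{\ge n}$ refer to the degrees of the cohomology sheaves. Our spaces are locally compact, second countable and of finite cohomological dimension. Hence all complexes of c-soft sheaves compute hypercohomology, with or without compact supports, and the hypercohomology spectral sequences converge.

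\section{Stratified spaces and filtered simplices}

\begin{dfn}
A {\bf stratified space} of dimension $l$ (a CS set) is a second countable Hausdorff space with a filtration by closed sets
$$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_l=X$$
such that each $x\in X_s\setminus X_{s-1}$ has an open neighborhood $W$ isomorphic, as a filtered space, to $\R^s\times\cone(L)$. Here $L$ is a compact filtered space, empty if and only if $s=l$, and $\cone(L)$ is the open cone, with radial coordinate in $[0;\infty)$. The set $W\cap X_s$ is $\R^s\times\{\text{vertex}\}$ and $x$ is its origin. We call $W$ a {\bf chart} centered at $x$. The {\bf strata} are the connected components of the manifolds $X_s\setminus X_{s-1}$.
\end{dfn}

Throughout the paper we set
$$U:=X\setminus X_{l-1},\quad \Ao:=X_{l-1}\setminus X_{l-2},\quad A:=cl(\Ao),\quad \Sigma:=X_{l-2},\quad V:=U\cup\Ao.$$
The charts show that $A$ is a union of strata. Only the strata contained in $\Sigma$ are called {\bf singular}. If $W$ is centered at $x\in\Ao$, then $L$ is finite and the components of $W\setminus A$ are the {\bf sheets} at $x$. Following \cite{v1}, we call $X$ a {\bf $\pa$-pseudomanifold} if there is one sheet at each point of $\Ao$ and $A$ contains no stratum of dimension $l-2$.

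A chart comes with a proper map $f:W\to\R^s\times[0;\infty)$. A {\bf box} of $W$ is the preimage under $f$ of a product of relatively open intervals.

\begin{dfn}
A simplex $\sigma:\Delta_j=[e_0,\dots,e_j]\to X$ is {\bf filtered} if each $\sigma^{-1}(X_i)$ is empty or of the form $[e_0,\dots,e_n]$. It is {\bf carried by} the stratum of $\sigma(e_j)$, which contains the image of the interior of $\Delta_j$. Its {\bf first vertex} is $\sigma(e_0)$.
\end{dfn}

\section{Intersection homology of the pair $(X;A)$}

\subsection{Boundary conditions}
Let $E$ be a local system on $U$ and let $\iota:U\to V$ be the inclusion. The local system $N:=(\iota_*E)|_{\Ao}$ has as stalk the direct sum, over the sheets, of the modules of sections of $E$.

\begin{dfn}
A {\bf coefficient system} is a triple $(E;K_0;K_1)$, where $K_0\subset K_1\subset N$ are local subsystems. We set $H:=K_1/K_0$.
\end{dfn}

Let $E':=E^*\otimes o_U$. An orientation of a sheet induces the boundary orientation on $\Ao$, so the system attached to $E'$ is $N'=N^*\otimes o_{\Ao}$. The {\bf dual coefficient system} is $(E';K_1^\perp;K_0^\perp)$, where $\perp$ denotes the annihilator in $N'$.

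\begin{exa}\label{exa_const}
By {\bf constant coefficients} in a module $G$ we mean $E=G$, $K_1=N$, and $K_0$ the kernel of the sum $N\to G$. Then $N/K_0=H=G$. On an oriented $\pa$-pseudomanifold the dual system is that of constant coefficients in $G^*$.
\end{exa}

A {\bf term} $g\sigma$ consists of a filtered simplex $\sigma$ carried by $U$ (resp.\ by $\Ao$) and a section $g$, over the interior of $\Delta_j$, of the pullback of $E$ (resp.\ of $N/K_0$). A {\bf chain} is a finite sum of terms. The boundary is the usual alternating sum, with the following conventions. Faces lying in $\Sigma$ are dropped. If a face has the same carrier as $\sigma$, then $g$ is extended to it by continuity. If $\sigma$ is carried by $U$ and the face by $\Ao$, then $\sigma$ approaches the face through one sheet, and $g$ is mapped to $N/K_0$ through the corresponding summand of $N$. These rules are transitive, so $\pa^2=0$.

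\subsection{Allowable chains}
A {\bf perversity} is any function from the set of singular strata to $\Z$. Fix two perversities $p$ and $b$; the values of $b$ outside $A$ will play no role. For a singular stratum $S$ of codimension $k$ in $X$, set
$$\alpha(S):=k-1-p(S),\qquad \beta(S):=k-2-b(S).$$
The {\bf complementary pair} $(q;c)$ is given by
$$p(S)+q(S)=k-2,\qquad b(S)+c(S)=k-3.$$
A {\bf GM perversity} is a sequence $(p_k)_{k\ge2}$ with $p_2=0$ and $p_{k+1}-p_k\in\{0,1\}$. If $A$ contains no stratum of dimension $l-2$, two GM perversities define a pair by $p(S):=p_k$ and, for $S\subset A$, $b(S):=b_{k-1}$.

A filtered $j$-simplex $\sigma$ is {\bf $p$-allowable along $S$}, resp.\ {\bf $b$-allowable along $S$}, if
\begin{equation}\label{eq_allow}
\dim\sigma^{-1}(S)\le j-1-\alpha(S),\qquad\text{resp.}\qquad \dim\sigma^{-1}(S)\le j-1-\beta(S).
\end{equation}
These are the usual conditions in $X$ and in $A$. We omit ``along $S$'' when the condition holds along all the singular strata.

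\begin{dfn}\label{dfn_allow}
A simplex carried by $\Ao$ is {\bf of type $m$} if it is $p$-allowable along the singular strata of dimension $<m$ and $b$-allowable along those of dimension $\ge m$. A term $g\sigma$ is {\bf allowable} if one of the following holds:
\begin{enumerate}
\item $\sigma$ is $p$-allowable;
\item $\sigma$ is carried by $\Ao$, is of type $m$ for some $m$, and $g$ lies in $H$.
\end{enumerate}
A chain is allowable if it is a sum of allowable terms.
\end{dfn}

Let $I^{p,b}C_\bullet(X)$ be the complex of the allowable chains with allowable boundary. It contains the usual intersection complex $I^bC_\bullet(A)$ of $A$ with coefficients in $H$, made of the chains which, together with their boundaries, are sums of terms as in (2) with $m=0$. We denote the quotient by $I^{p,b}C_\bullet(X;A)$ and obtain an exact sequence
\begin{equation}\label{eq_les}
\dots\to I^bH_j(A)\to I^{p,b}H_j(X)\to I^{p,b}H_j(X;A)\to I^bH_{j-1}(A)\to\cdots.
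\end{equation}
For $W$ open in $X$ we write, to shorten,
$$B(W):=I^bC_\bullet(A\cap W),\qquad M(W):=I^{p,b}C_\bullet(W),\qquad R(W):=M(W)/B(W).$$
If $C$ is one of these and $W'\subset W$, we set $C(W;W'):=C(W)/C(W')$. The {\bf Borel--Moore} groups are the homology groups of $\varprojlim_Z C(X;X\setminus Z)$, for $Z$ compact. They fit in a sequence like (\ref{eq_les}), and are the ordinary groups if $X$ is compact.

\begin{rem}\label{rem_valette}
If $X$ is subanalytic with subanalytic charts, one may use geometric chains, as in \cite{gm1}. These are the sums of terms on the simplices of a subanalytic triangulation compatible with the strata, taken up to subdivision. The simplices are filtered after one barycentric subdivision, and a chain is allowable if it is so on some triangulation. We shall see that this gives the same groups.

Suppose in addition that $X$ is a $\pa$-pseudomanifold, that the coefficients are constant, and that $p$ and $b$ are GM perversities with $\beta\le\alpha$ on $A$. The first inequality in (\ref{eq_allow}) then implies the second. So a chain is allowable if and only if the closure of the part of its support outside $A$ is $p$-allowable and the trace of its support on $A$ is $b$-allowable. For $b=\check p$ we have $\beta-\alpha=p_3-1\le0$, and this is the definition of \cite{v1}.
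\end{rem}

\section{Two preliminary lemmas}\label{sect_prelim}

The proofs of this section apply to any rule under which the allowability of a term depends only on its carrier, on whether its coefficient lies in $H$, and monotonically on the set of inequalities (\ref{eq_allow}) that it satisfies. Given a chain $\xi$ and $x\in X$, let $\xi_x$ be the sum of the terms of $\xi$ with first vertex $x$. We call {\bf back term} of $g\sigma$ the term of its boundary on the face opposite to $e_0$.

\begin{lem}\label{lem_cut}
If $\xi$ lies in $M(X)$, resp.\ in $B(X)$, then so does $\xi_x$.
\end{lem}
\begin{proof}
The face opposite to $e_0$ has the same carrier as $\sigma$. On passing to it, each nonempty $\sigma^{-1}(S)$ loses one dimension or becomes empty. Hence it satisfies all the inequalities (\ref{eq_allow}) that $\sigma$ satisfies, and back terms of allowable terms are allowable. All the other faces have the same first vertex as $\sigma$. So $\pa(\xi_x)-(\pa\xi)_x$ is a combination of back terms of $\xi$, and $\pa(\xi_x)$ is allowable.
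\end{proof}

\begin{lem}\label{lem_htp}
Let $C$ be $B$, $M$ or $R$.
\begin{enumerate}
\item Barycentric subdivision $sd$ acts on $C(W)$ and is homotopic to the identity, naturally in $W$.
\item Let $W'\subset W$ be open. Let $h_t:W\to W$ be a homotopy which keeps each point in its stratum, with $h_0=id$, $h_t(W')\subset W'$ and $h_1(W)\subset W'$. Then $C(W;W')$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The usual operators are given by triangulations of $\Delta_j$ and of $\Delta_j\times[0;1]$. In the inductive cone constructions of (1) we put the barycenter last. In (2) we use the simplices $[(e_0;0),\dots,(e_i;0),(e_i;1),\dots,(e_j;1)]$. In each case the preimages of the $X_i$ are faces of $\Delta_j$ or of $\Delta_j\times[0;1]$, and the dimension of the stratum does not decrease along the list of vertices. So the new simplices are filtered. They have the same carrier as $\sigma$, and $g$ extends to them by continuity.

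The preimage of $S$ has dimension at most $\dim\sigma^{-1}(S)$ in a new $j$-simplex, and at most $\dim\sigma^{-1}(S)+1$ in a new $(j+1)$-simplex. Thus all the operators preserve allowable chains. By the homotopy formula they preserve the allowable chains with allowable boundary, and the usual conclusions follow.
\end{proof}

From now on we replace $C(W)$ by the direct limit of $C(W)\overset{sd}{\to}C(W)\overset{sd}{\to}\cdots$, as in \cite{b}. This does not change the homology, nor, by Milnor's exact sequence, the Borel--Moore homology. Each $C_j$ is now a {\bf flabby cosheaf}: the maps $C(W)\to C(X)$ are injective, $C$ commutes with directed unions, and
$$C(W\cap W')=C(W)\cap C(W'),\qquad C(W\cup W')=C(W)+C(W').$$
For $B$ and $M$ only the last equality needs a proof. Given a chain $\xi$ of $W\cup W'$, subdivide it until its simplices are smaller than half a Lebesgue number of the cover $\{W,W'\}$ of its support. Then each $\xi_x$ lies in $W$ or in $W'$, and Lemma \ref{lem_cut} applies. The case of $R$ follows, because $B(W)=M(W)\cap B(X)$.

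\section{Local computations}

\begin{dfn}\label{dfn_model}
A {\bf model} for $(p;b)$ and $(E;K_0;K_1)$ is an exact sequence $0\to B\to M\to R\to0$ of nonnegative chain complexes of flabby cosheaves with the following properties. Let $W$ be a chart centered at a point $x$ of a stratum $S$.
\begin{enumerate}
\item An inclusion between two boxes of $W$ which both meet $S$, or both miss $S$, induces isomorphisms in homology.
\item If $x\in V$, the homology of $M(W)\to R(W)$ is concentrated in degree $0$. It is the identity of $E_x$ if $x\in U$, and the projection $(N/K_0)_x\to(N/K_1)_x$ if $x\in\Ao$, compatibly with inclusions of charts.
\item If $S$ is singular, $H_jM(W)=0$ for $j\ge\alpha(S)$ and $H_jB(W)=0$ for $j\ge\beta(S)$.
\item If $S$ is singular, $H_jR(W;W\setminus S)=0$ for $j\le\alpha(S)$ and $H_jB(W;W\setminus S)=0$ for $j\le\beta(S)$.
\end{enumerate}
\end{dfn}

Note that (3) concerns absolute chains while (4) concerns relative ones. Duality will exchange these two conditions.

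\begin{pro}\label{pro_model}
The complexes $B$, $M$, $R$ of section \ref{sect_prelim} form a model.
\end{pro}
\begin{proof}
Property (1) follows from Lemma \ref{lem_htp}. For a filtered $j$-simplex $\sigma$ of $W$, let $x*\sigma$ be the simplex with first vertex $x$ obtained by scaling both factors of $\R^s\times\cone(L)$. It is filtered and has the same carrier as $\sigma$. We have
$$\pa(x*\xi)+x*\pa\xi=\xi-\epsilon(\xi)\,x,$$
where $\epsilon$ vanishes in positive degrees. In degree $0$, it is the natural map to the coefficient module at $x$ if $x\in V$, and it is zero if $x\in\Sigma$.

{\it Proof of $(2)$.} There is no singular stratum in $W$, so the above formula computes the homology of $M(W)$ and of $B(W)$. That of $R(W)$ follows.

{\it Proof of $(3)$.} Let $j\ge\alpha(S)$. Passing from $\sigma$ to $x*\sigma$ raises by one the dimension of every nonempty preimage of a stratum. So if $\sigma$ meets $S$, then $x*\sigma$ satisfies all the inequalities that $\sigma$ satisfies. If $\sigma$ misses $S$, this is still true along the other strata, and the preimage of $S$ is a point. Since $0\le(j+1)-1-\alpha(S)$, the cone is $p$-allowable along $S$. It is therefore $p$-allowable if $\sigma$ is, and it is of type $\max(m;s+1)$ if $\sigma$ is of type $m$. Hence every cycle $\xi\in M_j(W)$ bounds the allowable chain $x*\xi$. In the same way, for $j\ge\beta(S)$ the cone on a $b$-allowable simplex is $b$-allowable.

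{\it Proof of $(4)$.} A $b$-allowable simplex of dimension $\le\beta(S)$ misses $S$, which settles the case of $B$. An allowable term of $W$ of dimension $\le\alpha(S)$ which meets $S$ is not $p$-allowable along $S$. So it has its coefficient in $H$ and is of some type $m\le s$. As all the strata of $W$ have dimension $\ge s$, it is $b$-allowable.

Let now $\xi\in M_j(W)$, with $j\le\alpha(S)$, and let $y\in S$. By Lemma \ref{lem_cut}, the preceding observation applies to the terms of $\xi_y$, and to the terms of $\pa(\xi_y)$ which meet $S$. The other terms of $\pa(\xi_y)$ are sums of back terms of $\xi_y$. Thus $\xi_y\in B(W)$. A filtered simplex of $W$ whose first vertex is not in $S$ misses $S$, so $\xi_y\in M(W\setminus S)$ for $y\notin S$. This proves that $R_j(W;W\setminus S)=0$.
\end{proof}

\begin{rem}\label{rem_geom}
The geometric chains of Remark \ref{rem_valette} also form a model, for the subanalytic charts, with the same proofs. Subdivision is then the identity. Lemma \ref{lem_cut} is applied in a barycentric subdivision on which $\xi$ and $\pa\xi$ are allowable. Prisms and cones are replaced by their images, which can only lower the dimension of their traces on the strata.
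\end{rem}

\section{The sheaves attached to a model}

An {\bf arrow} is a morphism $T=(\cF\to\cG)$ of complexes of sheaves on $X$, regarded as an object of the derived category of the abelian category of morphisms of sheaves. Its {\bf fiber} $\cD$ is the mapping cone shifted by $[-1]$. The triangle $\cD\to\cF\to\cG\to\cD[1]$ is functorial in $T$.

\begin{dfn}
An arrow is {\bf $(p;b)$-adapted} if, for every singular stratum $S$, with inclusion $e:S\to X$,
\begin{align*}
e^*\cG&\in D^{\le p(S)}, & e^!\cF&\in D^{\ge p(S)+2},\\
e^*\cD&\in D^{\le b(S)+1}, & e^!\cD&\in D^{\ge b(S)+3}.
\end{align*}
\end{dfn}

\begin{pro}\label{pro_unique}
An isomorphism over $V$ between two $(p;b)$-adapted arrows extends uniquely to an isomorphism over $X$.
\end{pro}
\begin{proof}
Apply Lemma \ref{lem_ext} to the closed subset $X_s\setminus X_{s-1}$ of $X\setminus X_{s-1}$, for $s=l-2,\dots,0$. It shows that restriction to $V$ is fully faithful on adapted arrows.
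\end{proof}

A complex $C$ of flabby cosheaves gives two complexes of sheaves \cite[Chapter V, \S 1]{b}. The first is a complex $\cC$ of c-soft sheaves with $\Gamma_c(W;\cC^i)=C_{l-i}(W)$. Its sections over a compact set $Z$ are $C(X;X\setminus Z)$, so its global sections are the Borel--Moore chains. The second is the complex $C^*$ given in degree $i$ by $W\mapsto C_i(W)^*$. Since $I$ is injective, these sheaves are flabby and $H^iC^*(W)=(H_iC(W))^*$.

\begin{pro}\label{pro_sheaves}
Let $(B;M;R)$ be a model for $(p;b)$ and $(E;K_0;K_1)$.
\begin{enumerate}
\item The arrow $\cM\to\cR$ is $(p;b)$-adapted. Over $V$ it is the inclusion between the two subsheaves of $\iota_*(E\otimes o_U)$ which are the whole sheaf over $U$ and are $K_0\otimes o_{\Ao}$ and $K_1\otimes o_{\Ao}$ over $\Ao$.
\item The arrow $R^*\to M^*$ is $(q;c)$-adapted. Over $V$ it is the inclusion described in $(1)$ for the dual coefficient system.
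\end{enumerate}
\end{pro}
\begin{proof}
{\it Proof of $(1)$.} The fiber is $\cB$. By Lemma \ref{lem_stalk}, along a stratum $S$ of codimension $k$,
\begin{equation}\label{eq_stalk}
\begin{aligned}
\cH^i(e^*\cC)_x&=H_{k-i}C(W;W\setminus S)\otimes o_{S,x},\\
\cH^i(e^!\cC)_x&=H_{k-i}C(W)\otimes o_{S,x}.
\end{aligned}
\end{equation}
As $k-\alpha=p+1$ and $k-\beta=b+2$, properties (3) and (4) of a model are exactly the four required conditions.

Over $U$, (\ref{eq_stalk}) gives $E\otimes o_U$ in degree $0$. At $x\in\Ao$ the map $H_0M(W\setminus S)\to H_0M(W)$ is $N_x\to(N/K_0)_x$. So the homology of $M(W;W\setminus S)$ is $(K_0)_x$, in degree $1$, and $\cM$ has cohomology only in degree $0$ at $x$. By Lemma \ref{lem_stalk}, the map $\cH^0(\cM)_x\to\iota_*(E\otimes o_U)_x$ is the connecting map $(K_0)_x\hookrightarrow N_x$, tensored with $o_{\Ao}$. Here $o_U$ is identified with $o_{\Ao}$ on each sheet by the product structure $\R^{l-1}\times(0;\infty)$. This is the boundary orientation, up to a sign which is the same for all sheets. The same argument applies to $\cR$.

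{\it Proof of $(2)$.} The fiber is $B^*[-1]$. The stalks $\cH^i(e^*C^*)_x$ and $\cH^i(e^!C^*)_x$ are the direct limits, over the charts centered at $x$, of $(H_iC(W))^*$ and $(H_iC(W;W\setminus S))^*$. As $\alpha=q+1$ and $\beta=c+1$, the four conditions follow again from (3) and (4). By property (2) of a model, over $V$ the complexes $R^*$ and $M^*$ have cohomology only in degree $0$. Restriction to the sheets identifies these sheaves with the subsheaves of $\iota_*(E^*)$ whose stalks along $\Ao$ are $(N/K_1)^*$ and $(N/K_0)^*$. Since $E'\otimes o_U=E^*$ and $K_i^\perp\otimes o_{\Ao}=(N/K_i)^*$, this is the assertion.
\end{proof}

It follows from Propositions \ref{pro_unique} and \ref{pro_sheaves} (1) that \emph{all the models for the same data have the same exact sequence} (\ref{eq_les}), and the same Borel--Moore sequence. In particular, singular and geometric chains give the same groups.

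\section{Lefschetz duality}

\begin{thm}\label{thm_main}
Let $X$ be a stratified space of dimension $l$, with any coefficient system. Let $(p;b)$ be any pair of perversities and $(q;c)$ the complementary pair. There are canonical isomorphisms
\begin{align*}
I^{q,c}H^{BM}_{l-j}(X)&\simeq I^{p,b}H_j(X;A)^*,\\
I^{q,c}H^{BM}_{l-j}(X;A)&\simeq I^{p,b}H_j(X)^*,\\
I^{c}H^{BM}_{l-1-j}(A)&\simeq I^{b}H_j(A)^*,
\end{align*}
where the groups on the left have the dual coefficients. Up to sign, they identify the Borel--Moore sequence for $(q;c)$ with the dual of the sequence $(\ref{eq_les})$.
\end{thm}
\begin{proof}
Let $(B;M;R)$ be a model for the given data and $(B';M';R')$ a model for the dual data (Proposition \ref{pro_model}). By Proposition \ref{pro_sheaves}, the arrows $\cM'\to\cR'$ and $R^*\to M^*$ are both $(q;c)$-adapted, and they are identified over $V$. By Proposition \ref{pro_unique} this identification extends uniquely to $X$. It gives an isomorphism between the triangles
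$$\cB'\to\cM'\to\cR'\to\cB'[1]\qquad\text{and}\qquad B^*[-1]\to R^*\to M^*\to B^*.$$
The sheaves of the first are c-soft and those of the second are flabby. Taking hypercohomology yields the result.
\end{proof}

\begin{rem}
On an oriented $\pa$-pseudomanifold with constant coefficients, the duality is given by intersection numbers. Indeed, let $\xi$ be a relative cycle and $\eta$ a Borel--Moore cycle of complementary dimension, with support $Z$, and suppose that their supports meet only in $V$. Our isomorphism comes from sheaves, so it also holds with supports in $Z$ and commutes with restriction to $V$. Thus $\eta$ defines a linear form on $H_jR(X;X\setminus Z)$. As $\xi$ lies in $V\cup(X\setminus Z)$, its class there comes from $H_jR(V;V\setminus Z)$. So the value of $\eta$ on $\xi$ is computed in the manifold with boundary $V$. There our isomorphism is the classical one, up to sign, because a morphism between subsheaves of $\iota_*(E^*)$ is determined by its restriction to $U$.

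If $\beta-\alpha\in\{-1,0\}$ on $A$, the dimensions allowed for the traces of $\xi$ and $\eta$ on a singular stratum $S$ add up to less than $\dim S$. Cycles in general position therefore meet only in $V$. With Remark \ref{rem_valette}, this shows that the case $b=\check p$, $\Lambda=I=\R$ of Theorem \ref{thm_main} gives back \cite[Theorem 7.1]{v1}, whose groups are finite dimensional.
\end{rem}

\subsection{Topological invariance}

\begin{thm}\label{thm_inv}
Consider two stratifications of $X$ with the same set $A$, such that $A$ contains no stratum of dimension $l-2$. Take coefficient systems which agree on $V\cap V'$, and let $p$ and $b$ be any two GM perversities. Then the two sequences $(\ref{eq_les})$ are canonically isomorphic, and so are the two Borel--Moore sequences. In particular, with constant coefficients, they are topological invariants of $(X;A)$.
\end{thm}
\begin{proof}
In this proof, primes refer to the second stratification. By Proposition \ref{pro_sheaves} the arrows $\cM\to\cR$ and $\cM'\to\cR'$ agree over $V\cap V'$. Filter the complement $\Sigma\cup\Sigma'$ by its traces on the closed sets $\bigcup_{s+s'\le n}X_s\cap X'_{s'}$. The successive differences are disjoint unions of relatively open sets $Y=S\cap S'$, where $S$ and $S'$ are strata of codimensions $k$ and $k'$ with $\max(k;k')\ge2$. We check the hypotheses of Lemma \ref{lem_ext} along each $Y$. By symmetry, this lemma will then extend both the identification and its inverse, and the extensions will be inverse to each other by uniqueness.

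Set $u_0=u_1=0$, $v_0=0$, $v_1=1$, and $u_k=p_k$, $v_k=p_k+2$ for $k\ge2$. By (\ref{eq_stalk}), the restriction of $\cR$ to $S$, hence to $Y$, lies in $D^{\le u_k}$. Likewise $e_{S'}^!\cM'$ lies in $D^{\ge v_{k'}}$, and its cohomology sheaves are locally constant by Lemma \ref{lem_stalk}.

Let $i:Y\to S$ and $i':Y\to S'$ be the inclusions, and let $G$ be an abelian group. Locally on $Y$, the complexes $i^!G_S[l-k]$ and $i'^{\,!}G_{S'}[l-k']$ are both isomorphic to $a^!G$, where $a$ maps $Y$ to a point \cite[\S\S 3.1, 3.3]{ks}. As $i^!$ and $i'^{\,!}$ are left exact, $i'^{\,!}G_{S'}$ lies in $D^{\ge\max(0;k-k')}$. Consequently $e_Y^!\cM'$ lies in degrees at least
$$v_{k'}+\max(0;k-k')\ \ge\ v_{\max(k;k')}\ =\ u_{\max(k;k')}+2\ \ge\ u_k+2.$$
We used that $v$ increases by at most one at each step and that $u$ does not decrease. This is the first hypothesis.

The fibers $\cB$ and $\cB'$ vanish outside $A$. Along $A$, the complexes $\cB[1]$ and $\cB'[1]$ satisfy the same bounds, with $b$ in place of $p$ and codimensions taken in $A$. Codimension $1$ in $A$ does not occur, so the larger of the two codimensions is again at least $2$. The same computation gives the second hypothesis.
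\end{proof}

\subsection{Comparison with the collared theory}
Suppose that there is one sheet at each point of $\Ao$, and take constant coefficients. Attach an external collar:
$$X^+:=X\cup_{A\times\{0\}}A\times[0;1],\qquad \pa X^+:=A\times\{1\}.$$
As singular strata of $X^+$ we take the singular strata $S$ of $X$ and, for $S\subset A$, the sets $S\times(0;1]$. Set $p^+(S):=p(S)$ and $p^+(S\times(0;1]):=b(S)$. Let $C^+$ be the complex of the $p^+$-allowable filtered chains with $p^+$-allowable boundary, the simplices of the singular set being dropped. By \cite[Theorem B]{cst} it computes Friedman's intersection homology for general perversities \cite{f2}.

\begin{thm}\label{thm_collar}
The sequence $(\ref{eq_les})$ is isomorphic to the exact sequence of the pair $(X^+;\pa X^+)$ in perversity $p^+$.
\end{thm}
\begin{proof}
For $W$ open in $X$, let $W^+:=W\cup(A\cap W)\times[0;1]$ and $M^+(W):=C^+(W^+)$. This complex contains $B(W)$, as the chains of $(A\cap W)\times\{1\}$; call $R^+(W)$ the quotient. After passing to the limit under $sd$ we have flabby cosheaves, and it suffices to show that they form a model. Properties (1), (2), (3) are proved as in Proposition \ref{pro_model}, the cone construction scaling the collar coordinate as well.

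We prove (4) for $R^+$. The complex $C^+(W^+;W^+\setminus S)$ vanishes in degrees $\le\alpha(S)$. It is the quotient of $R^+(W;W\setminus S)$ by
\begin{equation}\label{eq_sub}
C^+(W^+\setminus S)\big/\big(C^+((W\setminus S)^+)+B(W)\big).
\end{equation}
The set $W^+\setminus S$ is the union of the open sets $(W\setminus S)^+$ and $(A\cap W)\times(0;1]$. By the cosheaf property, (\ref{eq_sub}) is the cokernel of the injection
$$B(W;W\setminus S)\to C^+\big((A\cap W)\times(0;1];\,(A\cap W\setminus S)\times(0;1]\big).$$
Retracting $(0;1]$ onto $1$ shows that this is a quasi-isomorphism. So (\ref{eq_sub}) is acyclic, and (4) follows.
\end{proof}

Suppose that $X$ is a classical pseudomanifold with collared boundary and that $b=p$ is a GM perversity. Then $p^+$ is the GM perversity $p$ and $(X^+;\pa X^+)$ is homeomorphic to $(X;\pa X)$. By topological invariance \cite{gm2,k}, (\ref{eq_les}) is the classical sequence. Note also that, over a field and when $X^+$ is an oriented pseudomanifold with boundary, Theorem \ref{thm_collar} and the collared duality \cite{f2} give another proof of duality in the compact one-sheeted case.

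\subsection{The exact range of the simpler definitions}
In this subsection we consider oriented $\pa$-pseudomanifolds, constant coefficients in a field, and GM perversities. Two rules are simpler than Definition \ref{dfn_allow}:
\begin{enumerate}
\item[(I)] the terms carried by $U$ are $p$-allowable, and all the terms are $b$-allowable along the singular strata of $A$;
\item[(II)] the terms carried by $U$ are $p$-allowable, and those carried by $\Ao$ are $b$-allowable.
\end{enumerate}
Rule (I) is that of \cite{v1}, with $b$ in place of $\check p$. We say that a rule {\bf gives a duality} for $(p;b)$ if, with this rule, the first two isomorphisms of Theorem \ref{thm_main} exist for all $X$, and also after exchanging $(p;b)$ and $(q;c)$. For $k\ge3$ write $\alpha_k$ and $\beta_k$ for the values of $\alpha$ and $\beta$ in codimension $k$, and set
$$d_k:=\beta_k-\alpha_k=p_k-1-b_{k-1}.$$
Passing to the complementary pair replaces $d_k$ by $-1-d_k$.

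\begin{thm}\label{thm_range}
Rule {\rm (I)} gives a duality if and only if $d_k\in\{-1,0\}$ for all $k$. Rule {\rm (II)} gives a duality if and only if there are no $k<k'$ with $d_k<0<d_{k'}$ or $d_{k'}<-1<d_k$.
\end{thm}
\begin{proof}
In this proof $M$ and $R$ are defined with the rule under consideration. The arguments of Proposition \ref{pro_model} give all the properties of a model, except possibly (3) for $M$.

{\it Sufficiency.} If $d_k\le0$ for all $k$, rule (I) is Definition \ref{dfn_allow}. This proves the first case. For rule (II), it suffices by symmetry to prove (3) when there are no $k<k'$ with $d_k<0<d_{k'}$. The cone construction gives $H_jM(W)=0$ for $j\ge\max(\alpha;\beta)$, and for $j\ge\alpha$ if $S\not\subset A$. There remain the strata of $A$ with $d>0$. By hypothesis they lie in the open set $O$ obtained by removing the closures of the singular strata of $A$ with $d<0$.

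Let $F\subset M$ consist of the chains $\xi$ such that $\xi$ and $\pa\xi$ have no term carried by $\Ao$. The cone construction gives $H_jF(W)=0$ for $j\ge\alpha$. It is therefore enough to show that $Q:=M/F$ is acyclic on the charts of $O$. We argue by induction on the codimension of $S$. Note that if $Q$ is acyclic on all the charts of an open set, then it is acyclic on this set, as one sees on the flabby complex $Q^*$.

On a chart of $V$, the cone construction shows that $F$ and $M$ have the same homology. Outside $A$ we have $Q=0$. Let $S\subset A\cap O$ be singular, so that $\beta\ge\alpha$. The allowable terms carried by $\Ao$ of dimension $\le\beta$ miss $S$. Hence, for $\xi\in M_j(W)$, $j\le\beta$ and $y\in S$, we have $\xi_y\in F(W)$; indeed the terms of $\pa(\xi_y)$ missing $S$ are sums of back terms. So $Q_j(W;W\setminus S)=0$ for $j\le\beta$. As $Q(W\setminus S)$ is acyclic by induction, $H_jQ(W)=0$ for $j\le\beta$. For $j>\beta$, both $H_jM(W)$ and $H_{j-1}F(W)$ vanish, and so does $H_jQ(W)$.

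{\it Necessity.} Let $X$ be a cone whose vertex $x$ is a stratum. By properties (1) and (4) for $(q;c)$, the group $I^{q,c}H^{BM}_{l-j}(X;A)$ vanishes for $j\ge\alpha_l$. It thus suffices to find a cone with $H_{\alpha_l}M(X)\ne0$. By symmetry we may assume $d_k>0$ for rule (I), and $d_k<0<d_{k'}$ for rule (II). Let $\mathbb T^n$ be the $n$-torus and $L:=\mathbb T^{k-2}\times[0;1]$. Recall that $\alpha_k\ge1$ and $1\le\beta_k\le k-2$, and that $\alpha$ and $\beta$ increase by $0$ or $1$ at each step.

For rule (I) take $X=\cone(L)$. No allowable simplex of dimension $\le\beta_k$ meets $x$. So a subtorus of $L$ of dimension $\alpha_k<\beta_k$ does not bound.

For rule (II) take $X=\cone(\susp(L)\times\mathbb T^{k'-k-1})$, where $\susp$ is the suspension. Here $l=k'$, and the two poles give strata of codimension $k$. Set $j:=\alpha_{k'}$ and $n:=j-1-\beta_k$. From
$$\beta_k<\alpha_k\le\alpha_{k'}<\beta_{k'}\le\beta_k+k'-k$$
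we get $0\le n<k'-k-1$. Triangulating $\susp(\mathbb T^{\beta_k})\times\mathbb T^n$, with $\mathbb T^{\beta_k}$ a subtorus of $\pa L$, gives a $b$-allowable $j$-cycle $\xi$ of $A\setminus x$. Suppose that $\xi=\pa\zeta$ with $\zeta$ allowable. As $j+1\le\beta_{k'}$, all the terms of $\zeta_x$ are carried by $U$. The cycle $\pa(\zeta_x)=\xi-\pa(\zeta-\zeta_x)$ misses $x$, so it is a sum of back terms of $\zeta_x$. Hence $\xi$ is homologous in $X\setminus x$ to a $p$-allowable cycle. This is a homology in the ordinary sense, since no face is dropped when $\alpha,\beta\ge1$.

The complex of the $p$-allowable chains with $p$-allowable boundary satisfies Mayer--Vietoris and homotopy invariance (section \ref{sect_prelim}), hence the K\"unneth formula for the product with a torus. It follows that the nonzero class of $\susp(\mathbb T^{\beta_k})$ in $H_{\beta_k+1}(\susp(L))$ has a $p$-allowable representative. But $\beta_k+1\le\alpha_k$, so this representative misses the poles and bounds in $\susp(L)$. This is a contradiction.
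\end{proof}

\subsection{Concluding remarks and an example}\label{sect_rem}
\begin{enumerate}
\item The situation of \cite[\S 7.1 (3)]{v1} is that of constant coefficients and GM perversities, with $A$ a pseudomanifold along which several sheets meet. Our chains are then ordinary chains of $X$. The dual system has $K_1^\perp=0$, while $K_0^\perp$ is the diagonal. Thus the homology of $(X;A)$ is dual to that of $X$ cut open along $\Ao$. The homology of $X$ is dual to that of the cut space modulo the chains of $A$ repeated on all the sheets, with the signs given by the boundary orientations.

\item For $K_0=K_1=N$, our complex is the usual one for general perversities, with no condition along $\Ao$. If $K_1=N$ and $\beta<\alpha$ on $A$, property (3) gives $H_jR(W)=0$ for $j\ge\alpha$, so $(0;R;R)$ is a model for $(E;N;N)$. In this range $I^{p,b}H_j(X;A)$ is therefore Friedman's group, whatever the number of sheets.

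\item For $\Lambda=\Z$ and $I=\Q/\Z$, Theorem \ref{thm_main} is a Pontryagin duality with no hypothesis on torsion. Integral coefficients on both sides require one, even when $A=\emptyset$ \cite{gs}. Suppose that $E$, $N/K_0$ and $N/K_1$ have free stalks, and that $H_{\alpha(S)-1}M(W)$ and $H_{\beta(S)-1}B(W)$ are free for all the charts centered on singular strata. By the universal coefficient theorem, the proof of Proposition \ref{pro_sheaves} (2) then goes through with the complex $\Q\to\Q/\Z$ in place of $I$. With the $\Z$-dual coefficients in the middle, we get an exact sequence
\begin{multline*}
0\to\Ext\big(I^{p,b}H_{j-1}(X;A);\Z\big)\to I^{q,c}H^{BM}_{l-j}(X)\\ \to\Hom\big(I^{p,b}H_j(X;A);\Z\big)\to0.
\end{multline*}
\end{enumerate}

\begin{exa}
Let $X=\cone(L)$, where $L$ is a compact oriented manifold with boundary. Take coefficients in a field and $\alpha\le\beta$ at the vertex. Then $I^{p,b}H_j(X)$ is $H_j(L)$ for $j<\alpha$, and $I^bH_j(A)$ is $H_j(\pa L)$ for $j<\beta$; both vanish otherwise. By (\ref{eq_les}),
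$$I^{p,b}H_j(X;A)\simeq\begin{cases}
H_j(L;\pa L)&\text{if } j<\alpha,\\
\ker\big(H_{j-1}(\pa L)\to H_{j-1}(L)\big)&\text{if } j=\alpha,\\
H_{j-1}(\pa L)&\text{if } \alpha<j\le\beta,\\
0&\text{if } j>\beta.
\end{cases}$$
The third line does not occur for $b=\check p$. On the dual side, the cone on an $(l-1-j)$-cycle of $L$ is allowable for $j<\alpha$, and the cone on a cycle of $\pa L$ is allowable for $j\le\beta$. Theorem \ref{thm_main} thus combines Lefschetz duality on $L$ in low degrees with Poincar\'e duality on $\pa L$ in the range $\alpha<j\le\beta$.
\end{exa}

\section{Appendix: two lemmas on sheaves}

\subsection{Stalks and costalks}

\begin{lem}\label{lem_stalk}
Let $C$ be a complex of flabby cosheaves with property $(1)$ of Definition \ref{dfn_model}, and let $e:S\to X$ be any stratum. The cohomology sheaves of $e^*\cC$ and $e^!\cC$ are locally constant and are given by $(\ref{eq_stalk})$. If $w$ is the inclusion of $W\setminus S$ in $W$, the triangle $e^!\cC\to e^*\cC\to e^*\mathbf Rw_*w^*\cC$ corresponds to the exact sequence of the pair $(W;W\setminus S)$.
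\end{lem}
\begin{proof}
Consider first a complex $\cG$ on $\R^n$ such that every inclusion of products of open intervals induces an isomorphism on $H_c^\bullet(\cdot\,;\cG)$. Let $Z'\subset Z$ be products of compact intervals, possibly reduced to points. Their complements are unions of $2n$ open half-spaces, which intersect in the same pattern, along products of open intervals. By Mayer--Vietoris, $H_c^\bullet(\R^n\setminus Z;\cG)\to H_c^\bullet(\R^n\setminus Z';\cG)$ is an isomorphism. Hence so is $H^\bullet(Z;\cG)\to H^\bullet(Z';\cG)$. Taking for $Z'$ a point shows that the cohomology sheaves of $\cG$ are constant.

Let now $P:=\R^s\times[0;\infty)$ and $\cF:=f_*(\cC|_W)$. As $f$ is proper and identifies $S\cap W$ with $\R^s\times\{0\}$, we may replace $W$ and $\cC$ by $P$ and $\cF$. By property (1), the first paragraph applies to the restriction of $\cF$ to $\R^s\times(0;\infty)$. By the five lemma it applies to $e^*\cF$ as well. So $\mathbf Rw_*w^*\cF$ has constant cohomology sheaves on $P$, and by the triangle so has $e^!\cF$ on $\R^s$.

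A constant sheaf on a closed half-space has no cohomology with compact supports. Thus $H_c^\bullet(P;\mathbf Rw_*w^*\cF)=0$, and
$$H_c^{n}(\R^s;e^!\cF)=H_c^{n}(P;\cF)=H_{l-n}C(W).$$
Moreover $H^n_c(\R^s;e^*\cF)=H_{l-n}C(W;W\setminus S)$. The same vanishing shows that the connecting map is an isomorphism
$$H^n_c(\R^s;e^*\mathbf Rw_*w^*\cF)\simeq H_c^{n+1}(\R^s\times(0;\infty);\cF)=H_{l-n-1}C(W\setminus S).$$
These maps identify the two exact sequences, up to sign. Finally, a complex $\cG$ with constant cohomology sheaves on $\R^s$ satisfies $H_c^{i+s}(\R^s;\cG)=\cH^i(\cG)_x\otimes o_{S,x}$. Taking $n=i+s$ gives (\ref{eq_stalk}).
\end{proof}

\subsection{Extension of morphisms of arrows}

\begin{lem}\label{lem_ext}
Let $T=(\cF\to\cG)$ and $T'=(\cF'\to\cG')$ be arrows on an open set $O\subset X$, with fibers $\cD$ and $\cD'$. Let $e:Y\to O$ be a closed subset. Suppose that $Y$ is a disjoint union of relatively open sets, on each of which there are integers $u$ and $v$ with
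$$e^*\cG\in D^{\le u},\quad e^!\cF'\in D^{\ge u+2}\qquad\text{and}\qquad e^*\cD\in D^{\le v},\quad e^!\cD'\in D^{\ge v+2}.$$
Then every morphism $T\to T'$ over $O\setminus Y$ extends uniquely to $O$.
\end{lem}
\begin{proof}
Let $w$ be the inclusion of $O\setminus Y$. We have a triangle $T''\to T'\to\mathbf Rw_*w^*T'$, where $T''=(\cF''\to\cG'')$ and its fiber $\cD''$ are obtained by applying $e_*e^!$ to each complex. It suffices to prove that $\Hom(T;T''[n])=0$ for $n\le1$.

The exact functors $\cC\mapsto(\cC\overset{id}{\to}\cC)$ and $\cC\mapsto(0\to\cC)$ are left adjoint to taking the source and the target of an arrow. The exact sequence
$$0\to(0\to\cD)\to(\cD\overset{id}{\to}\cD)\to(\cD\to0)\to0$$
therefore shows that $\mathbf R\Hom((\cD\to0);T'')$ is the fiber of $\mathbf R\Hom(\cD;\cF'')\to\mathbf R\Hom(\cD;\cG'')$, which is $\mathbf R\Hom(\cD;\cD'')$. So the triangle $(\cD\to0)\to T\to(\cG\overset{id}{\to}\cG)$ gives an exact sequence
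$$\Hom(e^*\cG;e^!\cF'[n])\to\Hom(T;T''[n])\to\Hom(e^*\cD;e^!\cD'[n]).$$
The outer groups are products over the pieces of $Y$. For $n\le1$ all their factors vanish, since there is no nonzero morphism from $D^{\le m}$ to $D^{\ge m+1}$.
\end{proof}

\end{document}
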